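\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bs}{B^s_{p,q}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On smooth approximation of Besov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

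\begin{abstract}
We determine when smooth maps are dense in the Besov space $B^s_{p,q}(\Omega;Y)$ of maps from a smooth bounded domain $\Omega\subset\R^N$ into a closed manifold $Y$, for all $s>0$, $1\le p<\infty$ and $0<q<\infty$. For the Sobolev space $W^{s,p}$ on a ball with $sp<N$, density is known to be equivalent to $\pi_{\lfloor sp\rfloor}(Y)=0$. Both implications rest on restrictions to generic slices, and these lose regularity when $p<q$. We prove that the criterion survives with exactly one exception: if $sp$ is an integer and $p<q$, the obstruction disappears and smooth maps are dense for every $Y$. On a general domain, density in this exceptional case is equivalent to the extension property of Hang and Lin.
\end{abstract}

\subjclass[2020]{46E35, 58D15}
\keywords{Besov spaces, manifold-valued maps, strong density, restriction property.}

\maketitle
\tableofcontents

\section{Introduction}

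The subject of this paper is the following problem: given a compact manifold $Y$ and a map $u\in\Bs(\Omega;Y)$,
\begin{center}
\emph{is $u$ a limit of smooth maps with values in $Y$?}
\end{center}
Throughout, $\Omega\subset\R^N$ is a smooth bounded domain and $Y\subset\R^\nu$ is a smooth compact connected submanifold without boundary. The set $\Bs(\Omega;Y)$ consists of the maps of $\Bs(\Omega;\R^\nu)$ with values in $Y$ almost everywhere, and it carries the strong topology. We assume that
\begin{equation}\label{PAR}
s>0,\qquad 1\le p<\infty,\qquad 0<q<\infty,\qquad sp<N,
\end{equation}
and we set $d:=\lfloor sp\rfloor$. For $q=\infty$, smooth functions fail to be dense even without any constraint. For $sp\ge N$, the answer is positive for an elementary reason (Remark \ref{SUPER}).

An example shows what is at stake. Let $d\geq1$. The map $x/|x|$, from the unit ball of $\R^{d+1}$ to $\Sp^d$, belongs to $W^{s,p}$ and to $\Bs$. If smooth $\Sp^d$-valued maps converged to it in $W^{s,p}$, a subsequence would converge in $W^{s,p}$ on almost every sphere centered at the origin. Since $sp\ge d$, the degree would pass to the limit, which is absurd \cite{SU,Escobedo}. On a ball, there is no other kind of obstruction.

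\begin{fact}\label{FACT1}
Let $\Omega$ be a ball and $sp<N$. Then $C^\infty(\Ob;Y)$ is dense in $W^{s,p}(\Omega;Y)$ if, and only if, $\pi_d(Y)=0$.
\end{fact}

Sufficiency is due to Bethuel \cite{Bethuel} for $s=1$, to Brezis and Mironescu \cite{BM} for $s<1$, to Bousquet, Ponce and Van Schaftingen \cite{BPVS} for integer $s$, and to Detaille \cite{Detaille} in general. All these proofs use the regularity of $u$ along a generic $d$-dimensional skeleton.

Fact \ref{FACT1} answers our question when $q=p$ and $s\notin\N$. To our knowledge, no criterion was known for $q\ne p$. Slicing is a real difficulty there, because of the following discovery of Brasseur \cite{Brasseur} and of Mironescu, Russ and Sire \cite{MRS}, which arose from the study of circle-valued Besov maps.

\begin{fact}\label{FACT2}
Let $1\le m<N$. If $q\le p$, every $f\in\Bs(\R^N)$ satisfies $f(\cdot,y)\in\Bs(\R^m)$ for a.e.\ $y\in\R^{N-m}$. If $p<q$, some $f\in\Bs(\R^N)$ satisfies $f(\cdot,y)\notin B^s_{p,\infty}(\R^m)$ for a.e.\ $y$.
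\end{fact}

The loss of regularity is logarithmic, and it is measured exactly in \cite{Brasseur,Brasseur2}. One might expect so small a loss to be invisible to topology. Our first result shows that it is not.

\begin{theo}\label{BALL}
Assume \eqref{PAR} and let $\Omega$ be a ball. Then $C^\infty(\Ob;Y)$ is dense in $\Bs(\Omega;Y)$ if, and only if,
$$ \pi_{\lfloor sp\rfloor}(Y)=0\qquad\text{or}\qquad \big(sp\in\N\ \text{ and }\ p<q\big). $$
\end{theo}

\begin{remark}
Thus, on the unit ball of $\R^3$, the map $x/|x|$ is a strong limit of smooth $\Sp^2$-valued maps in $B^1_{2,q}$ for every $2<q<\infty$, although it is not one in $B^1_{2,2}=H^1$. Also, if $p<q$ and both $\pi_{k-1}(Y)$ and $\pi_k(Y)$ are nontrivial, with $k<N$, then $sp=k$ is the only value in $(k-1,k+1)$ for which density holds.
\end{remark}

Hang and Lin \cite{HL} found that the topology of the domain creates a further obstruction. Fix a triangulation of $\Ob$ and let $\Omega^m$ be its $m$-skeleton. Their \emph{$(d-1)$-extension property} reads
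\begin{equation}\label{EXT}
\text{for every }f\in C^0(\Omega^d;Y),\ \text{the map }f|_{\Omega^{d-1}}\text{ has an extension in }C^0(\Ob;Y).
\end{equation}
It is void for $d=0$. It holds if $\Ob$ is contractible, since $\Omega^{d-1}$ can then be contracted to a point within $\Omega^d$. Hence Theorem \ref{BALL} is contained in our main result.

\begin{theo}\label{MAIN}
Assume \eqref{PAR}.
\begin{enumerate}
\item[(i)] Let $q\le p$ or $sp\notin\N$. Then $C^\infty(\Ob;Y)$ is dense in $\Bs(\Omega;Y)$ if, and only if, \eqref{EXT} holds and $\pi_d(Y)=0$.
\item[(ii)] Let $p<q$ and $sp\in\N$. Then $C^\infty(\Ob;Y)$ is dense in $\Bs(\Omega;Y)$ if, and only if, \eqref{EXT} holds.
\end{enumerate}
\end{theo}

\begin{remark}
For $q=p$ and $s\notin\N$, assertion (i) is known \cite{BM,Detaille}; our proof does not rely on this. Hang and Lin conjectured that \eqref{EXT} alone characterizes the \emph{weak} sequential density of smooth maps in $W^{1,d}$. This was disproved by Bethuel \cite{Bethuel2}, see also \cite{DVS}. By (ii), their condition is the exact criterion for \emph{strong} density in $B^1_{d,q}$ when $d<q<\infty$.
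\end{remark}

When smooth maps are not dense, the usual substitute remains available for every $q$.

\begin{theo}\label{CLASSR}
Assume \eqref{PAR}. Every map in $\Bs(\Omega;Y)$ is a limit of maps $v\in C^\infty(\Ob\setminus\Sigma;Y)$, where $\Sigma$ is a finite union of affine planes of dimension $N-d-1$ depending on $v$, and $|D^iv|\le C_i\dist(\cdot,\Sigma)^{-i}$ for all $i\ge1$.
\end{theo}

Here is the mechanism behind (ii). A singularity can be cancelled by a dipole \cite{BCL}, which is a modification of the map in a thin tube of codimension $d$. When $sp=d$, the cost of a tube does not depend on its thickness. Cut the tube into $n$ equal pieces and give them $n$ different dyadic thicknesses. Each scale then contributes $n^{-1/p}$ to the Besov norm, and the total $n^{1/q-1/p}$ tends to zero when $p<q$.

The harder task is to reach a map with simple singularities in spite of Fact \ref{FACT2}. We use two devices. The first is a restriction property for grids (Proposition \ref{GRID}): a suitable irregular grid, of mesh between $2^{-2J}$ and $2^{-J}$, controls $O(J)$ scales at once with no loss. This suffices when $sp\notin\N$. When $sp\in\N$, exponentially many scales matter. We then control $O(J)$ blocks of scales, and we spread the energy of each block by a family of quasiconformal deformations of the skeleton.

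Several tools are borrowed. Good and bad cubes, homogeneous extension and the shrinking of topological extensions come from \cite{Bethuel,HL,BPVS}. Measuring the set where the mollifications of $u$ are far from $Y$ is an idea of Bourgain, Brezis and Mironescu \cite{BBM}. We also use the ball construction of Jerrard \cite{Jerrard} and Sandier \cite{Sandier}, and an extremal Lipschitz graph similar to the one in \cite{Perco}.

\medskip
Section \ref{SE:not} fixes the notation, and Section \ref{SE:prel} contains the tools that do not involve $u$. In Section \ref{SE:est} we attach an approximation of $u$ to a grid and estimate the error. The grid is chosen in Section \ref{SE:easy} for $q\le p$ and in Section \ref{SE:hard} for $p<q$. Theorems \ref{MAIN} and \ref{CLASSR} are proved in Section \ref{SE:char}.

\section{Notations and definitions}\label{SE:not}

We set
$$ \sigma:=sp,\qquad \theta:=q/p,\qquad\text{so that}\quad d\le\sigma<d+1. $$
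Lebesgue and Hausdorff measures are denoted by $\Leb_N$ and $\Ha^m$, and $[x,y]_t:=(1-t)x+ty$. For a locally Lipschitz map, $|\nabla f|$ is the pointwise Lipschitz constant. Constants hidden in $\lesssim$ may depend on $s,p,q,\Omega,Y$ and on the map $u$ being approximated, but not on the grids used to approximate it.

\subsection{Besov spaces}
Fix an integer $M>s$. On $\R^N$ and on $\Omega$, we have $\Bs=(L^p,W^{M,p})_{s/M,q}$. We use two consequences of this; see \cite[Chapters 3 and 6]{BL}. First, by the $J$-method,
\begin{equation}\label{JM}
\Big\|\sum_{l\ge0}f_l\Big\|_{\Bs(\Omega)}\lesssim\Big\|\Big(2^{ls}\|f_l\|_{L^p(\Omega)}+2^{l(s-M)}\|f_l\|_{W^{M,p}(\Omega)}\Big)_{l\ge0}\Big\|_{\ell^q}.
\end{equation}
Next, fix a smooth function $\varphi$ supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\dots,M-1$. Let $\varphi_t:=t^{-N}\varphi(\cdot/t)$ and
$$ K_l(f):=\sup_{2^{-l-1}\le t\le2^{-l}}\Big(2^{ls}\|f-f*\varphi_t\|_{L^p(\R^N)}+2^{l(s-M)}\|f*\varphi_t\|_{W^{M,p}(\R^N)}\Big). $$
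By Taylor's formula, $2^{-ls}K_l(f)$ is dominated by the $K$-functional of $f$ at $2^{-lM}$. Hence
\begin{equation}\label{KM}
\big\|(K_l(f))_{l\ge0}\big\|_{\ell^q}\lesssim\|f\|_{\Bs(\R^N)}.
\end{equation}
As $q<\infty$, we also have $f*\varphi_t\to f$ in $\Bs(\R^N)$ when $t\to0$.

\subsection{The target}
We fix $\iota>0$ and $\Pi\in C_c^\infty(\R^\nu;\R^\nu)$ which agrees with the nearest point projection onto $Y$ on $\{\dist(\cdot,Y)\le2\iota\}$. We freely use cellular approximation and the homotopy extension property for finite complexes.

\subsection{Grids}
\begin{de}
A \emph{grid of mesh} $\eps=2^{-j}$, $j\ge1$, is a family of numbers $\gamma_{i,n}\in[n\eps,(n+\frac12)\eps]$, where $1\le i\le N$ and $n\in\Z$. The hyperplanes $\{x_i=\gamma_{i,n}\}$ cut $\R^N$ into closed boxes, called \emph{cells}. The union of their $m$-dimensional faces is denoted by $S_m$. The \emph{measure of the grid} is
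\begin{equation}\label{OMEGA}
\omega:=\bigotimes_{i=1}^N\Big(\Leb_1+\eps\sum_{n\in\Z}\delta_{\gamma_{i,n}}\Big)=\sum_{m=0}^N\eps^{N-m}\Ha^m|_{S_m}.
\end{equation}
\end{de}

The sides of the cells have lengths in $[\eps/2,3\eps/2]$, and $S_m$ is a union of affine $m$-planes. On each cell we use affine coordinates $\xi\in[-1,1]^N$ parallel to the axes. For $0\le m<N$, let $\tau_m(x)$ be the $(m+1)$-th smallest of $|\xi_1|,\dots,|\xi_N|$. Thus $S_m=\{\tau_m=1\}$, while $\{\tau_m=0\}$ is a locally finite union of planes of dimension $N-m-1$.

For $0<\eta\le1$, let $C_\eta(x)$ be the point of the same cell whose coordinates are the numbers $\xi_i/\eta$ truncated to $[-1,1]$. Then
$$ y_m(x):=C_{\tau_m(x)}(x) $$
retracts $\{\tau_m>0\}$ onto $S_m$, and $y_m$ is constant on the segment from $x$ to $y_m(x)$. These maps are continuous across cells. If $\eta$ is a locally Lipschitz function of $x$, then
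\begin{equation}\label{LIP}
|\nabla\tau_m|\lesssim\frac1\eps,\qquad\big|\nabla\big(C_{\eta(x)}(x)\big)\big|\lesssim\frac{1+\eps|\nabla\eta|}{\eta},\qquad|\nabla y_m|\lesssim\frac1{\tau_m}.
\end{equation}
Finally, for every cell $Q$ and every Borel function $\Phi\ge0$,
\begin{equation}\label{POLAR}
\int_Q\Phi(\tau_d(x),y_d(x))\dd x\lesssim\eps^{N-d}\int_0^1\int_{Q\cap S_d}\Phi(\tau,y)\dd\Ha^d(y)\,\tau^d\dd\tau.
\end{equation}
Indeed, by symmetry it suffices to consider the region where $|\xi_i|\le\xi_{d+1}$ for $i\le d$ and $0\le\xi_{d+1}\le\xi_i$ for $i>d$. There $\tau_d=\xi_{d+1}$ and $y_d=(\xi_1/\tau_d,\dots,\xi_d/\tau_d,1,\dots,1)$.

\section{Preliminaries}\label{SE:prel}

\subsection{A restriction property for grids}
The next statement replaces Fubini's theorem. In part (ii), we do not get to prescribe the mesh.

\begin{prop}\label{GRID}
Let $(f_\alpha)$ be a countable family of nonnegative integrable Borel functions on $\R^N$, and consider the inequality
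\begin{equation}\label{GRIDINEQ}
\sum_\alpha\Big(\int f_\alpha\dd\omega\Big)^\theta\le C\sum_\alpha\Big(\int f_\alpha\dd x\Big)^\theta.
\end{equation}
\begin{enumerate}
\item[(i)] Let $\theta\le1$. For every $j\ge1$, some grid of mesh $2^{-j}$ satisfies \eqref{GRIDINEQ} with $C=3^N$.
\item[(ii)] Let $\theta>1$, let $A,J\ge1$ be integers, and assume that the family has at most $AJ$ members. Then there are $j\in[J,2J)$ and a grid of mesh $2^{-j}$ satisfying \eqref{GRIDINEQ} with $C=C(N,\theta,A)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), take the $\gamma_{i,n}$ independent and uniform in $[n\eps,(n+\frac12)\eps]$. The mean of $\omega$ is at most $3^N\Leb_N$, and Jensen's inequality concludes. We turn to (ii). Let $F:=\sum_\alpha f_\alpha$ and $\|F\|:=\int F\dd x$, which we may assume positive.

\smallskip
\noindent\emph{Step 1: choice of the mesh.} Let $\mathfrak m_i$ be the $i$-th marginal of $F\dd x$ and let $t>0$. At most $\|F\|/t$ dyadic intervals have both halves of $\mathfrak m_i$-mass larger than $t$. Indeed, take $k\ge1$ such intervals. At most $k-1$ of their $2k$ halves contain one of these $k$ intervals, and the other halves are pairwise disjoint.

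Let $I^j_{i,n}$ be a half of $[n2^{-j},(n+\frac12)2^{-j})$ of least $\mathfrak m_i$-mass. By the above, $\mathfrak m_i(I^j_{i,n})>t$ for at most $N\|F\|/t$ triples $(i,j,n)$. Put $t_0:=2N\|F\|/J$. For at least $J/2$ values of $j\in[J,2J)$, all the masses $\mathfrak m_i(I^j_{i,n})$ are at most $t_0$. The sum of their $\theta$-th powers, over all these $j$ and all $i,n$, is at most
$$ \int_0^{t_0}\theta t^{\theta-1}\frac{N\|F\|}{t}\dd t=\frac{\theta}{\theta-1}N\|F\|\,t_0^{\theta-1}. $$
So one of these $j$, which we fix and drop from the notation, satisfies
\begin{equation}\label{SLAB}
\sum_{i,n}\mathfrak m_i(I_{i,n})^\theta\lesssim\Big(\frac{\|F\|}{J}\Big)^\theta\le A^{\theta-1}\sum_\alpha\Big(\int f_\alpha\dd x\Big)^\theta.
\end{equation}
The last step is H\"older's inequality.

\smallskip
\noindent\emph{Step 2: choice of the hyperplanes.} Let $\mathcal F$ be the family formed by the $f_\alpha$ and the functions $F\mathbf 1_{\{x_i\in I_{i,n}\}}$. Note that $\sum_{f\in\mathcal F}f\le(N+1)F$. Let $\omega_i$ be the product of the first $i$ factors in \eqref{OMEGA} with $\Leb_{N-i}$, and let
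$$ \Theta_i:=\sum_{f\in\mathcal F}\Big(\int f\dd\omega_i\Big)^\theta. $$
By \eqref{SLAB}, $\Theta_0$ is bounded by the right-hand side of \eqref{GRIDINEQ}. Since $\omega_N=\omega$, it is enough to choose $(\gamma_{i,n})_n$ successively for $i=1,\dots,N$ so that $\Theta_i\lesssim\Theta_{i-1}$.

Let $\hat f(x_i)$ be the integral of $f$ with respect to all the factors of $\omega_{i-1}$ except the $i$-th, and let $m_n:=\int_{I_{i,n}}\hat F$. By the choice of $\mathcal F$, we have $\sum_nm_n^\theta\le\Theta_{i-1}$. As $I_{i,n}$ has length $\eps/4$, the set $I_{i,n}\cap\{\hat F\le8m_n/\eps\}$ has measure at least $\eps/8$. Take the $\gamma_{i,n}$ independent and uniform in these sets, and put $Z_{f,n}:=\eps\hat f(\gamma_{i,n})$. Then
$$ \int f\dd\omega_i=\int f\dd\omega_{i-1}+\sum_nZ_{f,n}, $$
and
$$ \sum_n\mathbb EZ_{f,n}\le8\int f\dd\omega_{i-1},\qquad\sum_{f\in\mathcal F}Z_{f,n}\le8(N+1)m_n. $$
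Rosenthal's inequality \cite{Rosenthal} states that independent nonnegative random variables satisfy
$$ \mathbb E\Big(\sum_nZ_n\Big)^\theta\le C_\theta\Big[\Big(\sum_n\mathbb EZ_n\Big)^\theta+\sum_n\mathbb EZ_n^\theta\Big]. $$
We apply it for each $f$, sum over $f$, and use $\sum_fZ_{f,n}^\theta\le(\sum_fZ_{f,n})^\theta$. This gives $\mathbb E\Theta_i\lesssim\Theta_{i-1}+\sum_nm_n^\theta\le2\Theta_{i-1}$, so a suitable choice exists.
\end{proof}

\subsection{A smoothing lemma}
For $r:\R^N\to[0,1]$ and $V\subset\R^N$, we define
$$ \En(r,V):=\Big\|\Big(2^{l\sigma}\Leb_N\big(\Omega\cap V\cap\{2^{-l-1}<r\le2^{-l}\}\big)\Big)_{l\ge0}\Big\|_{\ell^\theta}. $$
Thanks to the following lemma, all our constructions can be carried out with Lipschitz maps, however large $s$ is.

\begin{lemma}\label{SMOOTH}
Let $\Lambda\ge1$ and let $r:\R^N\to[0,1]$ be $\Lambda$-Lipschitz and positive a.e. Let $a\in C^\infty(\R^N;\R^\nu)$ and let $f:\{r>0\}\to\R^\nu$ be locally Lipschitz, with
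$$ |D^ia|\le\Lambda r^{-i}\quad(1\le i\le M),\qquad|\nabla f|\le\Lambda/r. $$
Let $V$ be the set of $x\in\{r>0\}$ such that $f\not\equiv0$ on $B(x,r(x)/(2\Lambda))$. Then there is $f^\sharp\in C^\infty(\{r>0\};\R^\nu)$, vanishing outside $V$, such that $|f^\sharp-f|\le\iota$, $|D^if^\sharp|\le C_ir^{-i}$ for $i\ge1$, and
$$ \|\Pi(a+f^\sharp)-\Pi(a)\|^p_{\Bs(\Omega)}\le C\,\En(r,V). $$
The constants depend on $a$, $f$ and $r$ only through $\Lambda$.
\end{lemma}

\begin{proof}
Let $c>0$ be small. There is a locally finite smooth partition of unity $(\chi_\alpha)$ on $\{r>0\}$, subordinate to balls $B(x_\alpha,c\,r(x_\alpha))$ of bounded overlap, with $|D^i\chi_\alpha|\le C_ir^{-i}$; see \cite[Theorem 1.4.10]{Hormander}. We choose $c=c(\Lambda,\iota)$ so that every $x$ in the $\alpha$-th ball satisfies
$$ \tfrac12r(x_\alpha)\le r(x)\le2r(x_\alpha),\qquad|x-x_\alpha|<r(x)/(2\Lambda),\qquad|f(x)-f(x_\alpha)|\le\iota. $$
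Put $f^\sharp:=\sum_\alpha f(x_\alpha)\chi_\alpha$. The pointwise assertions follow, because $D^if^\sharp(x)=\sum_\alpha(f(x_\alpha)-f(x))D^i\chi_\alpha(x)$ for $i\ge1$.

By the chain rule, $H:=\Pi(a+f^\sharp)-\Pi(a)$ satisfies $|D^iH|\le Cr^{-i}\mathbf 1_V$ a.e., for $0\le i\le M$. Let $H_l$ be the sum of the $\chi_\alpha H$ with $2^{-l-1}<r(x_\alpha)\le2^{-l}$. Then $H_l$ is smooth, $|D^iH_l|\le C2^{li}$, and $D^iH_l=0$ a.e.\ outside $V\cap\{2^{-l-2}<r\le2^{1-l}\}$. It remains to apply \eqref{JM} to $H=\sum_lH_l$.
\end{proof}

\subsection{Some useful homeomorphisms}
Here $d\ge1$. An \emph{annulus} in $\R^d$ is a set $A=\{R_A^-<|y-c_A|<R_A^+\}$ with $0<R_A^-<R_A^+$. Its \emph{inner ball} is $\{|y-c_A|\le R_A^-\}$ and its \emph{outer ball} is $\{|y-c_A|<R_A^+\}$. A finite family $\mathcal A$ of annuli is \emph{nested} if, for any two of them, either the outer balls are disjoint or the outer ball of one lies in the inner ball of the other. We set
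$$ h_A(y):=\Big(\log_2\frac{R_A^+}{\max\{R_A^-,|y-c_A|\}}\Big)_+,\qquad h_{\mathcal A}:=\sum_{A\in\mathcal A}h_A. $$
We first recall the ball construction of \cite{Jerrard,Sandier}.

\begin{lemma}\label{GROW}
Let $t>0$ and let $Z$ be the union of finitely many closed balls, whose radii have sum $R$. There is a nested family $\mathcal A$ of annuli disjoint from $Z$ such that $h_{\mathcal A}\le t$ everywhere and $h_{\mathcal A}=t$ on $Z$. Each inner ball contains one of the given balls, and each outer radius is at most $2^tR$.
\end{lemma}

\begin{proof}
Whenever two balls meet, replace them by a ball containing both, whose radius is the sum of their radii. While the balls are disjoint, dilate them about their centers by a factor $2$ per unit of time. Stop at time $t$. There are finitely many phases of dilation, and we let $\mathcal A$ consist of the annuli swept out during these phases.
\end{proof}

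\begin{lemma}\label{PSI}
Let $\mathcal A$ be a nested family with outer radii at most $R$, and let $h=h_{\mathcal A}$. There are bi-Lipschitz homeomorphisms $\psi_\mu$ of $\R^d$, $0\le\mu\le1$, equal to the identity for $\mu=0$ and outside the outer balls, such that $|\partial_\mu\psi_\mu|\le R$ and the singular values of $D\psi_\mu$ lie in $[2^{-\mu h},2^{1-\mu h}]$ a.e.
\end{lemma}

\begin{proof}
Let $\psi_{A,\mu}(y):=c_A+2^{-\mu h_A(y)}(y-c_A)$. This homeomorphism is the identity outside the outer ball of $A$ and a homothety of ratio at most $1$ on the inner ball. In $A$, its derivative is $2^{-\mu h_A}$ in the tangential directions and $(1+\mu)2^{-\mu h_A}$ in the radial one. Moreover,
$$ |\partial_\mu\psi_{A,\mu}|\le\max_{R_A^-\le t\le R_A^+}t\ln(R_A^+/t)\le R_A^+-R_A^-. $$
Let $\psi_\mu$ be the composition of these maps, applied in order of increasing outer radius. A point $y$ is moved only by the annuli whose outer balls contain it. These form a chain, and all but the first act near the current point as homotheties. This gives the singular values. Finally, the sum of $R_A^+-R_A^-$ along a chain is at most $R$.
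\end{proof}

\section{General estimates}\label{SE:est}

Let $u\in\Bs(\Omega;Y)$ be the map to be approximated. Extend it to $\R^N$ and precompose it with the flow, for a short time, of a compactly supported vector field pointing into $\Omega$ along $\partial\Omega$. As $q<\infty$, this changes $u$ arbitrarily little. After multiplying by a cut-off function, we may therefore assume that
$$ u\in(\Bs\cap L^\infty)(\R^N;\R^\nu)\qquad\text{and}\qquad u\in Y\ \text{ a.e.\ in }O', $$
where $\Omega\Subset O\Subset O'$ are bounded open sets.

\subsection{Bad points}
Let $U(x,t):=u*\varphi_t(x)$, so that $|\nabla_{x,t}U|\lesssim1/t$. We call $(x,t)$ \emph{bad} if $x\in O$ and $\dist(U(x,t),Y)>\iota$. Define the open sets
$$ E_l:=\big\{x\in O':\ \dist(U(x,t),Y)>\iota/2\ \text{ for some }t\in[2^{-l-1},2^{-l}]\big\}. $$
By the gradient bound, there is $c\in(0,1)$ such that
\begin{equation}\label{FAT}
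(x,t)\text{ bad and }2^{-l-1}\le t\le2^{-l}\quad\Longrightarrow\quad B(x,c2^{-l})\subset E_l.
\end{equation}
For $l\ge1$ we set
$$ F_l:=\sum_{k\ge l-1}2^{l-k}\,2^{k\sigma}\mathbf 1_{E_k},\qquad b_l:=\int F_l\dd x. $$

\begin{lemma}\label{BASIC}
We have $(b_l)\in\ell^\theta$, and $\Pi\circ\Pi(U(\cdot,2^{-j}))\to u$ in $\Bs(\Omega)$ as $j\to\infty$.
\end{lemma}

\begin{proof}
For a.e.\ $x\in E_l$, we have $|U(x,t)-u(x)|\ge\dist(U(x,t),Y)>\iota/4$ for all $t$ in a subinterval of $[2^{-l-1},2^{-l}]$ of length $\gtrsim2^{-l}$. Hence $2^{l\sigma}\Leb_N(E_l)\lesssim K_l(u)^p$, and this sequence is in $\ell^\theta$ by \eqref{KM}. Convolution with a geometric sequence preserves $\ell^\theta$ for every $\theta>0$, which proves the first claim.

Let $v_j:=U(\cdot,2^{-j})$ and $H_j:=\Pi\circ\Pi(v_j)-v_j$. The map $\Pi\circ\Pi-\mathrm{id}$ is Lipschitz and vanishes on $Y$, so $\|H_j\|_{L^p(\Omega)}\lesssim\|v_j-u\|_{L^p}$. The $v_j$ are uniformly bounded, so the chain rule and the Gagliardo--Nirenberg inequalities give $\|H_j\|_{W^{M,p}(\Omega)}\lesssim1+\|v_j\|_{W^{M,p}}$. By \eqref{JM} with a single term, $\|H_j\|_{\Bs(\Omega)}\lesssim K_j(u)+2^{j(s-M)}\to0$. Since $v_j\to u$, the proof is complete.
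\end{proof}

\begin{remark}\label{SUPER}
We have not used $sp<N$ so far. By \eqref{FAT}, a bad point at height $2^{-j}$ forces $b_j\gtrsim2^{j(\sigma-N)}$. If $sp\ge N$, there is no such point for large $j$, and Lemma \ref{BASIC} already gives the density of $C^\infty(\Ob;Y)$.
\end{remark}

\subsection{A Lipschitz graph over the skeleton}
Consider a grid of mesh $\eps=2^{-j}$ and put
$$ \lambda_l:=\int F_l\dd\omega. $$

\begin{lemma}\label{GRAPH}
There is $c_0>0$, independent of the grid, with the following property. If an integer $T>j$ satisfies
\begin{equation}\label{STOP}
\lambda_T<c_0\,\eps^{N-d}\,2^{T(\sigma-d)},
\end{equation}
then there is a $1$-Lipschitz function $\rho:S_d\to[2^{-T},\eps]$ whose graph contains no bad point and such that, for $l\ge j$ and $y\in S_d$,
\begin{equation}\label{STAR}
\rho(y)<2^{-l}\quad\Longrightarrow\quad\int_{S_d\cap B(y,2^{3-l})}F_l\dd\Ha^d\gtrsim2^{l(\sigma-d)}.
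\end{equation}
\end{lemma}

\begin{proof}
Call \emph{admissible} the $1$-Lipschitz functions $S_d\to[2^{-T},\eps]$ whose graph contains no bad point. By \eqref{FAT}, a bad point in $S_d\times\{2^{-T}\}$ would give $\Ha^d(S_d\cap E_T)\gtrsim2^{-Td}$, which contradicts \eqref{STOP} if $c_0$ is small. So the constant $2^{-T}$ is admissible. Let $\rho$ be the pointwise supremum of all admissible functions. It is admissible, because for each $y$ the set of $t$ such that $(y,t)$ is not bad is closed.

Suppose that $\rho(y)<2^{-l}$ and let $R\in[2^{-l},2^{1-l}]$. The function
$$ y'\mapsto\min\big\{\eps,\max\{2^{-T},R-|y'-y|\}\big\} $$
exceeds $\rho$ at $y$, so its graph contains a bad point $(y',t)$. Necessarily $t>2^{-T}$, whence $t=\min\{\eps,R-|y'-y|\}$. As $R\le2\eps$, this gives $0<R-|y'-y|\le2t$. Let $k\ge l-1$ be such that $2^{-k-1}<t\le2^{-k}$. Applying \eqref{FAT} at $(y',t)$, we see that the term of index $k$ alone ensures
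$$ 1\lesssim\sum_{k\ge l-1}2^{kd}\,\Ha^d\Big(\big\{z\in S_d\cap E_k:\ \big||z-y|-R\big|<3\cdot2^{-k}\big\}\Big). $$
All the points $z$ involved lie in $B(y,2^{3-l})$. Integrating in $R$, we get
$$ 2^{-l}\lesssim\sum_{k\ge l-1}2^{k(d-1)}\Ha^d\big(S_d\cap E_k\cap B(y,2^{3-l})\big). $$
Multiplying by $2^l2^{l(\sigma-d)}$ and using $2^{l(\sigma-d)}\le2\cdot2^{k(\sigma-d)}$, we obtain \eqref{STAR}.
\end{proof}

From now on we assume \eqref{STOP}, and that $\lambda_l<\infty$ for $j\le l\le T$. By \eqref{STAR} and bounded overlap, for $j\le l<T$, the cardinality of any $2^{-l}$-separated subset of $\{\rho<2^{-l}\}$ is
\begin{equation}\label{COUNT}
\lesssim\eps^{d-N}\,2^{l(d-\sigma)}\lambda_l.
\end{equation}
A cell $Q$ is \emph{bad} if $Q\times\{\eps\}$ contains a bad point or if $\rho\not\equiv\eps$ on $Q\cap S_d$. Otherwise it is \emph{good}. There are $\lesssim\eps^{\sigma-N}\lambda_j$ bad cells. For the first kind this follows from \eqref{FAT} and $b_j\le\lambda_j$, and for the second kind from \eqref{COUNT}.

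Let $W$ be the union of the cells at distance at most $2\eps$ from a bad cell. We split $W\cap S_d$ into the set $D_j$ where $\rho\ge2^{-j-1}$ and the sets $D_k$, $j<k<T$, where $2^{-k-1}\le\rho<2^{-k}$. The number of bad cells (for $k=j$) and \eqref{COUNT} (for $k>j$) give
\begin{equation}\label{DK}
\eps^{N-d}\,2^{k\sigma}\,\Ha^d(D_k)\lesssim\lambda_k\qquad\text{for }j\le k<T.
\end{equation}

\subsection{The singular approximation}
We define
$$ a(x):=\Pi(U(x,\eps))\quad(x\in\R^N),\qquad g(y):=\Pi(U(y,\rho(y)))\quad(y\in S_d). $$
Then $|D^ia|\le C_i\eps^{-i}$, $|\nabla g|\lesssim1/\rho$, and $g$ maps $S_d\cap O$ into $Y$. We shall extend $g$ to the bad cells while deforming it in the following way.

\begin{de}\label{STRETCH}
A \emph{stretching} is a Lipschitz function $h:S_d\to[0,\infty)$ together with bi-Lipschitz homeomorphisms $\psi_\mu$ of $S_d$, $0\le\mu\le1$, which preserve each $d$-face and satisfy:
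\begin{enumerate}
\item[(a)] $\psi_0=\mathrm{id}$, and $h=0$, $\psi_\mu=\mathrm{id}$ on every $d$-face on which $\rho\equiv\eps$;
\item[(b)] the singular values of $D\psi_\mu$ lie in $[2^{-\mu h},2^{1-\mu h}]$ a.e.;
\item[(c)] $\mu\mapsto\psi_\mu(y)$ is $\eps$-Lipschitz, $\rho h\le\eps$, and $\rho|\nabla h|\le5$.
\end{enumerate}
The \emph{trivial stretching} is $h=0$, $\psi_\mu=\mathrm{id}$.
\end{de}

Given a stretching, let $g_\mu:=g\circ\psi_\mu^{-1}$ and $\rho_\mu:=(2^{-\mu h}\rho)\circ\psi_\mu^{-1}$. At the point $\psi_\mu(y)$, both $|\nabla\psi_\mu^{-1}|$ and $\eps^{-1}|\partial_\mu\psi_\mu^{-1}|$ are at most $2^{\mu h(y)}$. Hence
\begin{equation}\label{GMU}
|\nabla g_\mu|+\eps^{-1}|\partial_\mu g_\mu|\lesssim1/\rho_\mu,\qquad|\nabla\rho_\mu|+\eps^{-1}|\partial_\mu\rho_\mu|\lesssim1.
\end{equation}
Let $\chi(x):=(1-\eps^{-1}\dist(x,\text{bad cells}))_+$. Writing $\tau=\tau_d(x)$ and $y=y_d(x)$, we set
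\begin{equation}\label{WR}
w(x):=g_{1-\tau}(y)+a\big([x,y]_{\chi(x)}\big)-a(y),\qquad r(x):=\tau\,\rho_{1-\tau}(y)
\end{equation}
on $\{\tau_d>0\}$, and $r:=0$ on $\{\tau_d=0\}$.

\begin{lemma}\label{MODEL}
The map $w$ equals $g$ on $S_d$, equals $a$ where $\chi=0$, and has values in $Y$ on every cell contained in $O$. Moreover,
$$ |\nabla r|\lesssim1,\qquad|\nabla w|\lesssim1/r,\qquad c'\tau_d\le r\le\eps\tau_d, $$
where only $c'>0$ depends on the grid, on $T$ and on the stretching. Finally, $\En(r,W)\lesssim\|(X_l)\|_{\ell^\theta}$, where
\begin{equation}\label{XL}
X_l:=\sum_{\substack{j\le k<T\\ k\le l}}2^{(l-k)(\sigma-d)}\,\eps^{N-d}2^{k\sigma}\int_{D_k}\min\Big\{\frac1{1+h},\,2^{k+1+h-l}\Big\}\dd\Ha^d.
\end{equation}
\end{lemma}

\begin{proof}
In a bad cell, $\chi=1$ and $w=g_{1-\tau}(y)$. In a good cell, $g_{1-\tau}(y)=a(y)$, so $w=a([x,y]_\chi)$, and $[x,y]_\chi$ lies in the same cell. With \eqref{LIP} and \eqref{GMU}, this proves the pointwise assertions.

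For $y\in S_d$, let $I_l(y)$ be the set of $\tau\in(0,1]$ such that $2^{-l-1}<\tau2^{-(1-\tau)h(y)}\rho(y)\le2^{-l}$. By \eqref{POLAR} and the change of variables $\psi_{1-\tau}$,
$$ \Leb_N\big(W\cap\{2^{-l-1}<r\le2^{-l}\}\big)\lesssim\eps^{N-d}\int_{W\cap S_d}\int_{I_l(y)}\big(\tau2^{-(1-\tau)h(y)}\big)^d\dd\tau\dd\Ha^d(y). $$
Let $y\in D_k$. Then $I_l(y)$ is empty unless $k\le l$, and the integrand is $\lesssim2^{(k-l)d}$ on $I_l(y)$. The function $\log_2\tau-(1-\tau)h$ has derivative at least $1+h$, so $I_l(y)$ has length at most $1/(1+h)$. Also, $\tau\le2^{k+1+h-l}$ on $I_l(y)$. This yields the bound \eqref{XL}.
\end{proof}

For the trivial stretching, \eqref{DK} gives $X_l\lesssim\sum_{k}2^{-(l-k)(d+1-\sigma)}\lambda_k$, with $k$ ranging as in \eqref{XL}. Since $\sigma<d+1$, we then have
\begin{equation}\label{TRIV}
\En(r,W)^\theta\lesssim\sum_{j\le k<T}\lambda_k^\theta.
\end{equation}
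The next two sections are devoted to the proof of the following statement.

\begin{prop}\label{KEY}
There is a sequence of grids with mesh tending to zero, together with integers $T$ satisfying \eqref{STOP} and stretchings, along which $\En(r,W)\to0$.
\end{prop}

\section{The case $q\le p$}\label{SE:easy}

In this case a plain averaging argument is enough.

\begin{proof}[Proof of Proposition \ref{KEY} for $q\le p$]
For each $j$, Proposition \ref{GRID}(i) applied to $(F_l)_{l\ge j}$ gives a grid of mesh $2^{-j}$ with $\sum_{l\ge j}\lambda_l^\theta\lesssim\sum_{l\ge j}b_l^\theta$. In particular $\lambda_T\to0$ as $T\to\infty$, so \eqref{STOP} holds for large $T$. We take the trivial stretching and conclude by \eqref{TRIV} and Lemma \ref{BASIC}.
\end{proof}

\section{The case $p<q$}\label{SE:hard}

Here $\theta>1$. We let $J$ be a large integer, which will tend to infinity. The grids below come from Proposition \ref{GRID}(ii), so their mesh satisfies $2^{-2J}\le\eps\le2^{-J}$.

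\begin{proof}[Proof of Proposition \ref{KEY} for $p<q$ and $sp\notin\N$]
Fix an integer $A$ with $A(\sigma-d)\ge2N+1$ and let $T:=AJ$. Applying Proposition \ref{GRID}(ii) to $(F_l)_{J\le l\le T}$, we obtain a grid with
$$ \sum_{J\le l\le T}\lambda_l^\theta\lesssim\sum_{l\ge J}b_l^\theta. $$
The right-hand side tends to zero, whereas the right-hand side of \eqref{STOP} is at least $c_02^J$. Thus \eqref{STOP} holds for large $J$, and we conclude with the trivial stretching, by \eqref{TRIV}.
\end{proof}

When $\sigma=d$, condition \eqref{STOP} may force $T$ to be exponentially large in $J$. This is where a nontrivial stretching is needed.

\begin{proof}[Proof of Proposition \ref{KEY} for $p<q$ and $sp\in\N$]
We have $\sigma=d\ge1$. There are four steps.

\smallskip
\noindent\emph{Step 1: the grid.} Let $L_i:=2^i\cdot8NJ$ for $i\ge0$, and $I:=\lceil3N\theta\rceil J$. We split the integers of $[J,L_{I+1})$ into \emph{blocks}: the singletons $\{l\}$ with $J\le l<L_1$, and the intervals $[L_i,L_{i+1})$ with $1\le i\le I$. There are $O(J)$ blocks. We apply Proposition \ref{GRID}(ii) to the functions $(\#B)^{1/\theta-1}\sum_{l\in B}F_l$, where $B$ is a block, and to the additional function
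$$ \widetilde F(x):=\sum_{i=1}^N\frac1t\int_{-t}^tF_{L_0}(x+\xi\mathbf e_i)\dd\xi,\qquad t:=2^{3-L_0}. $$
Let $\bar\lambda_l$ be the mean of $(\lambda_k)$ over the block containing $l$. Using Jensen's inequality on the right-hand side of \eqref{GRIDINEQ}, we obtain a grid with
\begin{equation}\label{BLOCK}
\sum_{J\le l<L_{I+1}}\bar\lambda_l^\theta+\Big(\int\widetilde F\dd\omega\Big)^\theta\lesssim\sum_{l\ge J}b_l^\theta.
\end{equation}
For large $J$ the left-hand side is at most $1$. The block of $l$ has at most $l$ elements, so $\lambda_l\le l$. Moreover, the last block contains an integer $T$ with $\lambda_T\le L_I^{-1/\theta}\le2^{-3NJ}$. This $T$ satisfies \eqref{STOP} for large $J$. Let $\rho$ be given by Lemma \ref{GRAPH}.

\smallskip
\noindent\emph{Step 2: $\rho\ge2^{-L_0}$ on $S_{d-1}$.} Suppose that this fails at some $y\in S_{d-1}$. By \eqref{STAR}, some $d$-face $\Phi$ satisfies $\int_{\Phi\cap B(y,t)}F_{L_0}\dd\Ha^d\gtrsim1$. The point $y$ lies on grid hyperplanes in $N-d+1$ directions, and one of these directions $\mathbf e_i$ is tangent to $\Phi$. So $\Phi\cap B(y,t)$ lies within distance $t$ of a $(d-1)$-face of $\Phi$ orthogonal to $\mathbf e_i$. It follows that $t\int_{S_{d-1}}\widetilde F\dd\Ha^{d-1}\gtrsim1$. Hence $\int\widetilde F\dd\omega\gtrsim\eps^N2^{L_0}\ge2^{6NJ}$, which contradicts \eqref{BLOCK} for large $J$.

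\smallskip
\noindent\emph{Step 3: the stretching.} Fix a $d$-face $\Phi$. We work in the affine $d$-plane containing it, which is a subset of $S_d$. Let $i\ge0$ with $L_{i+1}<T$. By \eqref{COUNT} and $\lambda_l\le l$, the set $\Phi\cap\{\rho<2^{-L_{i+1}}\}$ is covered by $\lesssim2^{2NJ}L_{i+1}$ closed balls of radius $2^{-L_{i+1}}$ centered on it. Apply Lemma \ref{GROW} to these balls, with $L_i/2$ as the time parameter, and call $\mathcal A_i$ the resulting family. Since $2NJ\le L_i/4$, the outer radii are at most
$$ C\,2^{2NJ}L_{i+1}\,2^{-3L_i/2}\le2^{-L_i-2}, $$
provided $J$ is large. Each outer ball contains a point where $\rho<2^{-L_{i+1}}$. Therefore
\begin{equation}\label{INSIDE}
\rho<2^{-L_i}\quad\text{on the outer balls of }\mathcal A_i.
\end{equation}
By Step 2, these balls miss $S_{d-1}$, so they lie in $\Phi$. By \eqref{INSIDE}, they are covered by the initial balls of each $\mathcal A_{i'}$ with $i'<i$, so they miss the annuli of $\mathcal A_{i'}$. As balls are connected, $\mathcal A:=\bigcup_i\mathcal A_i$ is nested. On $\Phi$, we let $h:=h_{\mathcal A}$ and take $\psi_\mu$ from Lemma \ref{PSI}. These definitions fit together on $S_d$, since $h=0$ and $\psi_\mu=\mathrm{id}$ on the boundary of each face.

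Conditions (a) and (b) of Definition \ref{STRETCH} hold, and so does the first part of (c), because $2^{-L_0}\le\eps$. If $h(y)>0$, let $i$ be the largest index such that $y$ lies in an outer ball of $\mathcal A_i$. Then $h(y)\le\sum_{i'\le i}L_{i'}/2\le L_i$, so $\rho h\le L_i2^{-L_i}\le\eps$ by \eqref{INSIDE}. Next, the inner ball of each $A\in\mathcal A$ contains a point where $\rho\le R_A^-$. Hence $\rho(y)\le3|y-c_A|$ in $A$, and $\rho|\nabla h|\le3/\ln2<5$ there. Outside the annuli, $\nabla h=0$ a.e. So we have defined a stretching.

Its key property is that
\begin{equation}\label{HLARGE}
h\ge k/8\quad\text{on }D_k\qquad\text{for }L_1\le k<T.
\end{equation}
Indeed, if $L_{i+1}\le k<L_{i+2}$, then $\rho<2^{-L_{i+1}}$ on $D_k$, so that $h\ge h_{\mathcal A_i}=L_i/2\ge k/8$.

\smallskip
\noindent\emph{Step 4: the estimate.} Let $y\in D_k$, $h=h(y)$ and $l\ge k$. By \eqref{HLARGE}, every $k'$ in the block of $k$ satisfies $|k-k'|\le8h$. Distinguishing whether or not $l-k\le4(1+h)$, we find
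$$ \min\Big\{\frac1{1+h},\,2^{k+1+h-l}\Big\}\lesssim\frac{1+h}{(1+h+|l-k|)^2}\lesssim\frac{1+h}{(1+h+|l-k'|)^2}. $$
Let $z\in\ell^{\theta'}(\Z)$ be nonnegative, where $\theta'$ is the conjugate exponent of $\theta$, and let $z^*$ be its Hardy--Littlewood maximal sequence. The last expression is a Poisson kernel centered at $k'$, so its sum against $z_l$ is $\lesssim z^*_{k'}$. By \eqref{XL} with $\sigma=d$, by \eqref{DK} and by the maximal inequality,
$$ \sum_lz_lX_l\lesssim\sum_{B\text{ block}}\Big(\sum_{k\in B}\lambda_k\Big)\min_{k'\in B}z^*_{k'}\le\sum_k\bar\lambda_kz_k^*\lesssim\|\bar\lambda\|_{\ell^\theta}\|z\|_{\ell^{\theta'}}. $$
By duality and Lemma \ref{MODEL}, $\En(r,W)\lesssim\|\bar\lambda\|_{\ell^\theta}$. This tends to zero as $J\to\infty$, by \eqref{BLOCK}.
\end{proof}

\section{Characterization of the density of smooth maps}\label{SE:char}

We keep the notation of Section \ref{SE:est}. Let $P$ be the union of the cells meeting $\Ob$. It is a neighborhood of $\Ob$, and $P\subset O$ once the mesh is small.

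\begin{proof}[Proof of Theorem \ref{CLASSR}]
By Lemma \ref{MODEL}, we may apply Lemma \ref{SMOOTH} to $a$, $r$ and $f=w-a$, with $\Lambda$ independent of the grid and with $V\subset W$. The map $v:=\Pi(a+f^\sharp)$ is smooth and $Y$-valued on $\Ob\setminus\{\tau_d=0\}$. Since $r\ge c'\tau_d$, its derivatives obey the required bounds. Moreover $\|v-\Pi(a)\|^p_{\Bs(\Omega)}\lesssim\En(r,W)$. Along the sequence of Proposition \ref{KEY}, we get $v\to u$ by Lemma \ref{BASIC}.
\end{proof}

\subsection{Sufficiency}
The next lemma removes the singularities. The case $m=d-1$ is the dipole of variable thickness described in the introduction.

\begin{lemma}\label{REMOVE}
Let $m=d$, or let $m=d-1$ with $sp=d$ and $p<q$. Assume that $P\subset O$ and that $g|_{P\cap S_m}$ extends to a continuous map $G:P\to Y$. Then there is $v\in C^\infty(\Ob;Y)$ with
$$ \|v-\Pi(a)\|^p_{\Bs(\Omega)}\lesssim\En(r,W)+\eps. $$
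\end{lemma}

\begin{proof}
Since $g$ is Lipschitz, we may take $G$ Lipschitz, by uniform approximation and projection onto $Y$. Let $n$ be a large integer. In this proof, $C'$ denotes constants that may depend on everything except $n$. Put
$$ \eta:=\frac{2^{-n\tau_d}}{n},\qquad\kappa:=\frac{\tau_m}{\eta}, $$
so that $|\nabla\eta|\le C'$. On $P$, define
$$ w_n(x):=\begin{cases}
w(x)&\text{if }\kappa\ge3,\\
w\big([x,y_d(x)]_{3-\kappa}\big)&\text{if }2\le\kappa\le3,\\
g\big([y_d(x),y_m(x)]_{2-\kappa}\big)&\text{if }1\le\kappa\le2,\\
G\big(C_{\eta(x)}(x)\big)&\text{if }\kappa\le1.
\end{cases} $$
In the first three regions $\tau_d\ge\tau_m\ge\eta$, and the segment from $y_d(x)$ to $y_m(x)$ lies in $S_d$. All the points involved belong to the cell of $x$, and the formulas agree on the interfaces. Hence $w_n:P\to Y$ is continuous.

We claim that $|\nabla w_n|\le C'/\eta$ on $\{\kappa<3\}$. On this set $|\nabla\kappa|\le C'/\eta$, so the claim follows from \eqref{LIP} in the last two regions. For the second region, note that by \eqref{WR} we have $w(x)=\mathcal W(x,y_d(x))$ on each cell, with $\mathcal W$ Lipschitz. As $y_d$ is constant on the segment from $x$ to $y_d(x)$, we get $w_n(x)=\mathcal W([x,y_d(x)]_{3-\kappa},y_d(x))$, and \eqref{LIP} applies again.

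We now smooth $w_n$ in two stages. Let $\zeta(t):=\min\{1,(2t-1)_+\}$, and let $\zeta_0$ be a smooth function supported in the interior of $P$ and equal to $1$ on $\Ob$. Set
$$ f_1:=\zeta(n\tau_d)(w-a),\qquad f_2:=\zeta_0\,(w_n-a-f_1). $$
Since $r\le\eps\tau_d$, we have $|\nabla f_1|\lesssim1/r$, uniformly in $n$ and in the grid. Lemma \ref{SMOOTH} gives $f_1^\sharp$ with
\begin{equation}\label{STAGE1}
\|\Pi(a+f_1^\sharp)-\Pi(a)\|^p_{\Bs(\Omega)}\lesssim\En(r,W).
\end{equation}
Since $r\ge c'\tau_d$, the map $f_1^\sharp$ vanishes unless $r\ge1/(C'n)$. Thus it extends smoothly to $\R^N$, and $|D^i(a+f_1^\sharp)|\le C'n^i\le C'\eta^{-i}$ for $1\le i\le M$.

If $\kappa\ge3$, then $n\tau_d\ge3\cdot2^{-n\tau_d}$, so $n\tau_d>1$ and $f_2=0$. Hence $|\nabla f_2|\le C'/\eta$ everywhere. We apply Lemma \ref{SMOOTH} again, with $(a+f_1^\sharp,f_2,\eta)$ in place of $(a,f,r)$. The map $v:=\Pi(a+f_1^\sharp+f_2^\sharp)$ is smooth. It sends $\Ob$ into $Y$, because $|a+f_1^\sharp+f_2^\sharp-w_n|\le2\iota$ there. Moreover,
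$$ \|v-\Pi(a+f_1^\sharp)\|^p_{\Bs(\Omega)}\le C'\En(\eta,V_n),\qquad V_n:=\{\tau_m\le C'\eta\}. $$
In view of \eqref{STAGE1}, it remains to show that $\En(\eta,V_n)\to0$ as $n\to\infty$.

Let $m=d$. On $V_n$ we have $\tau_d\le C'/n$, and so $1/(C'n)\le\eta\le1/n$. Since $\Leb_N(\Omega\cap V_n)\le C'n^{-d-1}$, we get $\En(\eta,V_n)\le C'n^{\sigma-d-1}\to0$.

Let $m=d-1$. On $V_n\cap\{2^{-l-1}<\eta\le2^{-l}\}$, some $d$ of the numbers $|\xi_i|$ are at most $C'2^{-l}$, and another one, namely $\tau_d$, lies in a fixed interval of length $1/n$. So the part of this set in $\Omega$ has measure at most $C'2^{-ld}/n$. It is empty except for at most $n+1$ values of $l$. As $\sigma=d$ and $\theta>1$,
$$ \En(\eta,V_n)\le C'\,\frac{(n+1)^{1/\theta}}{n}\longrightarrow0. $$
This finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}: sufficiency]
By Proposition \ref{KEY} and Lemmas \ref{BASIC} and \ref{REMOVE}, it suffices to show that $g|_{P\cap S_m}$ extends continuously to $P$ when the mesh is small, with $m=d$ in case (i) and $m=d-1$ in case (ii). For $d=0$ this holds because $Y$ is connected. Let $d\ge1$.

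Let $\Omega_1\Subset O$ be obtained by adding a thin collar to $\Omega$, and let $P_1$ be the union of the cells meeting $\Ob_1$. For a small mesh, $P\subset\Ob_1\subset P_1\subset O$. Since $\Ob_1$ is diffeomorphic to $\Ob$, there are cellular maps $\alpha:P\to\Ob$ and $\beta:\Ob\to P_1$ such that $\beta\circ\alpha$ is homotopic to the inclusion. We may take the homotopy cellular, so that it keeps $P\cap S_{d-1}$ inside $P_1\cap S_d$.

By \eqref{EXT}, some continuous $G_1:\Ob\to Y$ agrees with $g\circ\beta$ on $\Omega^{d-1}$. On $P\cap S_{d-1}$, the map $G_1\circ\alpha=g\circ\beta\circ\alpha$ is homotopic to $g$. Hence $g|_{P\cap S_{d-1}}$ has a continuous extension $G:P\to Y$, which settles (ii). If moreover $\pi_d(Y)=0$, then $G$ and $g$ are homotopic on each $d$-face of $P$ relative to its boundary. So $g|_{P\cap S_d}$ extends to $P$ as well, which settles (i).
\end{proof}

\subsection{Necessity}
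The remaining obstructions are detected as in the Sobolev case, through the following stability property.

\begin{lemma}\label{STABLE}
Let $u_n\in C^\infty(\Ob;Y)$ converge to $u$ in $\Bs(\Omega)$. Let $K\subset\Omega$ be a finite union of closed $m$-dimensional boxes, near which $u$ is continuous. Assume that $m<sp$, or that $m=sp$ and $q\le p$. Then $u_n|_K$ and $u|_K$ are homotopic in $Y$ for large $n$.
\end{lemma}

\begin{proof}
Extend $f_n:=u_n-u$ so that $f_n\to0$ in $\Bs(\R^N)$. By \eqref{KM} and the assumption on $m$,
$$ \int_0^1\|f_n-f_n*\varphi_t\|_{L^p}^p\frac{\mathrm dt}{t^{m+1}}\lesssim\sum_{l\ge0}2^{l(m-\sigma)}K_l(f_n)^p\longrightarrow0. $$
Fix $\delta\in(0,1)$ so small that the $3\delta$-neighborhood of $K$ lies in $\Omega$, that $u$ is continuous there, and that $|u*\varphi_t-u|\le\iota/4$ on the $\delta$-neighborhood of $K$ for $t\le\delta$. By Fubini's theorem, there are points $z_n\in B(0,\delta)$ with
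\begin{equation}\label{SMALL}
\int_0^\delta\int_{K+z_n}|f_n-f_n*\varphi_t|^p\dd\Ha^m\frac{\mathrm dt}{t^{m+1}}\longrightarrow0.
\end{equation}
On $K+z_n$ we have $\dist(u_n*\varphi_t,Y)\le\iota/4+|f_n-f_n*\varphi_t|$. Suppose that the left-hand side exceeds $\iota$ at some $(y,t)$ with $t\le\delta$. Its gradient is $\lesssim1/t$, so it exceeds $\iota/2$ on a subset of $(K+z_n)\times[t/2,t]$ of measure at least $c\,t^{m+1}$, with $c>0$ independent of $n$ and $t$. By \eqref{SMALL}, this is impossible for large $n$.

Hence $\Pi(u_n*\varphi_t)$, $0\le t\le\delta$, is a homotopy in $Y$ on $K+z_n$ starting from $u_n$. For large $n$ we also have $|u_n*\varphi_\delta-u|\le\iota$ there, so $\Pi(u_n*\varphi_\delta)$ is homotopic to $u$. Translating $K+z_n$ back to $K$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}: necessity]
Assume that smooth maps are dense. There is nothing to prove for $d=0$, so let $d\ge1$. We use the following observation twice. Let $r$ be as in Lemma \ref{SMOOTH}, with $\Leb_N(\Omega\cap\{r\le t\})=O(t^{d+1})$. Let $w$ be locally Lipschitz on $\{r>0\}$ and $Y$-valued on $\Omega\cap\{r>0\}$, with $|\nabla w|=O(1/r)$. Since $\sigma<d+1$, Lemma \ref{SMOOTH} with $a=0$ shows that $u:=\Pi(w^\sharp)$ belongs to $\Bs(\Omega;Y)$. On $\Omega\cap\{r>0\}$, this map is continuous and homotopic to $w$.

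\smallskip
\noindent\emph{Step 1: $\pi_d(Y)=0$ in case (i).} We may assume that $0\in\Omega$. Write $x=(x',x'')\in\R^{d+1}\times\R^{N-d-1}$. Given a smooth $\Gamma:\Sp^d\to Y$, take $w:=\Gamma(x'/|x'|)$ and $r:=\min\{1,|x'|\}$, and let $u_n\to u$ be smooth. Let $K$ be the boundary of a small cube of $\R^{d+1}\times\{0\}$ centered at $0$. By Lemma \ref{STABLE} with $m=d$, the map $w|_K$ is homotopic to $u_n|_K$, which extends to the cube. So $\Gamma$ is null-homotopic.

\smallskip
\noindent\emph{Step 2: \eqref{EXT} holds in both cases.} Let $\Omega_0\Subset\Omega\Subset\Omega_1$ be obtained by removing and by adding a thin collar. For a fine grid, there are finite unions of cells $P_0$ and $P$ with $\Ob_0\subset P_0\subset\Omega$ and $\Ob\subset P\subset\Ob_1$. Hence there are cellular maps $\alpha:\Ob\to P_0$ and $\beta:P\to\Ob$ such that $\beta\circ\alpha$ is cellularly homotopic to the identity.

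Let $f\in C^0(\Omega^d;Y)$. Choose a Lipschitz map $g:S_d\to\R^\nu$ which, on $P\cap S_d$, is $Y$-valued and homotopic to $f\circ\beta$. Take $w:=g\circ y_d$ and $r:=\tau_d$, and let $u_n\to u$ be smooth. By Lemma \ref{STABLE} with $m=d-1$, the map $u_n$ is homotopic to $f\circ\beta$ on $P_0\cap S_{d-1}$ for large $n$. On $\Omega^{d-1}$, the map $u_n\circ\alpha$ is therefore homotopic to $f\circ\beta\circ\alpha$, and hence to $f$. Since $u_n\circ\alpha$ is continuous on $\Ob$, the map $f|_{\Omega^{d-1}}$ extends to $\Ob$.
\end{proof}

\end{document}
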